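# The Schwarzian and the bending length, without W-volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bridgeman and Bromberg used Epstein surfaces and W-volume to prove that the Schwarzian $\phi$ and the bending length $L$ of a projective structure satisfy $\|\phi\|_2\le(1+\|\phi\|_\infty)\sqrt L$. We give a one-page proof of the stronger inequality $\|\phi\|_1\le\frac32L$. The only estimate used is the area theorem for univalent functions. We also give a short proof of their univalence criterion, including its boundary and extension statements. Neither proof uses three-dimensional geometry.

## 1. Results and previous work

Write $\Delta$ for the unit disk and $Sf=(f''/f')'-\frac12(f''/f')^2$ for the Schwarzian derivative. It vanishes on Möbius maps and satisfies the chain rule
$$S(f\circ\psi)=(Sf\circ\psi)\,(\psi')^2+S\psi .$$

Let $\Sigma$ be a complex projective structure on a closed surface of genus at least two. Identify its universal cover conformally with $\Delta$, and let $f:\Delta\to\widehat{\mathbb C}$ be the developing map. Then $Sf\,dz^2$ descends to a holomorphic quadratic differential $\phi$ on $\Sigma$.

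Let $\rho|dz|$ be the conformal metric of curvature $-1$. We write $\|\phi\|_p$ for the $L^p$ norm of $|\phi|/\rho^2$ with respect to hyperbolic area. Thurston's parametrization assigns to $\Sigma$ a hyperbolic surface $Y$ and a measured bending lamination $\lambda$. Let $L$ be the length of $\lambda$ on $Y$.

The paper [BB24] culminates in the following inequality, its Theorem 2.10, which we take as its main theorem:
$$\|\phi\|_2\le(1+\|\phi\|_\infty)\sqrt L. \tag{1}$$
We prove a stronger statement. Here $\rho_\Sigma|dz|$ is Thurston's projective metric, whose definition is recalled in Section 2.

**Theorem A.** *For every such $\Sigma$, at every point,*
$$|\phi|\le\tfrac32\left(\rho_\Sigma^2-\rho^2\right). \tag{2}$$
*Consequently*
$$\|\phi\|_1\le\tfrac32L \tag{3}$$
*and*
$$\|\phi\|_2^2\le\tfrac32\|\phi\|_\infty L\le\tfrac38\,(1+\|\phi\|_\infty)^2L. \tag{4}$$

**Previous work.** Inequality (1) was proved for quotients of domains in [BB22] and in general in [BB24]. These are the only proofs I know. Both estimate a relative W-volume from above and below. The argument in [BB24] uses:

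- Epstein surfaces and their embedding in a hyperbolic end;
- the Rivin–Schlenker Schläfli formula;
- the variation and maximality of W-volume, following Krasnov and Schlenker;
- Greene–Wu smoothing, to handle the nonsmooth projective metric;
- Thurston's description of projective structures by grafting.

For bounds in the opposite direction, which control bending by the Schwarzian, see G. Anderson's inequality in [BBB, Theorems 2.8 and 2.10] and the work of Bridgeman and Tee [BT].

**What is new.** Our proof keeps only the last item of this list, which is needed to define $L$. The other four are replaced by the pointwise estimate (2). That estimate is a form of the classical inequality $|S\psi(0)|\le6(1-|\psi'(0)|^2)$ for univalent self-maps of $\Delta$ fixing $0$ (see [N53]). We prove it directly, using Pick's device of composing with a slit map. To my knowledge, its application to bending length and the bounds (3) and (4) are new.

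Section 3 independently proves the other main application in [BB24], the univalence criterion. The results of that paper about Epstein surfaces and W-volume themselves are neither used nor reproved.

## 2. Proof of Theorem A

### Background

Fix a point of $\Sigma$ and choose the uniformization so that $0\in\Delta$ lies over it. Then $\rho(0)=2$. The *projective metric* at this point is defined by
$$\rho_\Sigma(0)=\inf_\psi\frac{2}{|\psi'(0)|}. \tag{5}$$
The infimum is over holomorphic maps $\psi:\Delta\to\Delta$ such that $\psi(0)=0$ and $f\circ\psi$ is a Möbius map.

We use the standard description of Thurston's coordinates; see [KT], [T, §2] and [D, §4].

- **(T1)** The map $\Sigma\mapsto(Y,\lambda)$ is a homeomorphism from the space of marked projective structures onto the product of Teichmüller space and measured lamination space. Weighted simple closed geodesics are dense among measured laminations, and length is continuous in $(Y,\lambda)$.
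- **(T2)** Suppose $\lambda$ is a simple closed geodesic $\gamma$ with weight $t$. Then $\Sigma$, with its projective metric, is obtained by cutting $Y$ along $\gamma$ and inserting a Euclidean cylinder of circumference $\ell_Y(\gamma)$ and height $t$.

We also use Kraus's inequality (see [N49]):
$$|SG(0)|\le6\quad\text{for every injective holomorphic }G:\Delta\to\mathbb C. \tag{6}$$
Here is its usual proof. Normalize $G(z)=z+a_2z^2+a_3z^3+\cdots$. The injective map $1/G(1/\zeta)=\zeta+\sum_{n\ge0}b_n\zeta^{-n}$ has $b_1=a_2^2-a_3=-SG(0)/6$. The image of the circle $|\zeta|=r>1$ encloses area $\pi\left(r^2-\sum n|b_n|^2r^{-2n}\right)\ge0$. Letting $r\to1$ gives $|b_1|\le1$.

### The pointwise bound

Take $\psi$ as in (5) and put $a=\psi'(0)$. Since $f\circ\psi$ is Möbius, $\psi$ is injective, and the chain rule gives
$$S\psi(0)=-a^2\phi(0).$$
For $|\eta|=1$, let
$$k(z)=\frac{z}{1-\eta z^2}=z+\eta z^3+\cdots .$$
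Then $Sk(0)=6\eta$. Also $k$ is injective on $\Delta$, because $k(z)=k(z')$ means $(z-z')(1+\eta zz')=0$. Applying (6) to $k\circ\psi$ gives
$$|a|^2\,|6\eta-\phi(0)|\le6 .$$
Choose $\eta$ so that $|6\eta-\phi(0)|=6+|\phi(0)|$. We obtain
$$|\phi(0)|\le\frac6{|a|^2}-6=\frac32\left(\Big(\frac2{|a|}\Big)^2-\rho(0)^2\right).$$
Taking the infimum over $\psi$ proves (2).

### Integration

Suppose first that $\lambda$ is a simple closed geodesic $\gamma$ with weight $t$. By Gauss–Bonnet, $Y$ and $(\Sigma,\rho)$ have the same area. By (T2), the area of $(\Sigma,\rho_\Sigma)$ exceeds this by the area of the cylinder, which is $t\,\ell_Y(\gamma)=L$. Integrating (2) gives
$$\|\phi\|_1=\int_\Sigma|\phi|\,dx\,dy\le\frac32\int_\Sigma(\rho_\Sigma^2-\rho^2)\,dx\,dy=\frac32L .$$

The Schwarzian varies continuously with $\Sigma$ in the bundle of quadratic differentials over Teichmüller space [D, §3.3]. Hence $\|\phi\|_1$ is continuous in $\Sigma$, and (T1) extends (3) to every $\Sigma$.

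Finally, $\|\phi\|_2^2\le\|\phi\|_\infty\|\phi\|_1$ and $4x\le(1+x)^2$. These give (4), and therefore (1). $\square$

**Remark 1.** If the developing map is injective, then $\|\phi\|_\infty\le\frac32$ by (6). Thus $\|\phi\|_2\le\frac32\sqrt L$, which improves the constant $\frac52$ obtained in [BB22, BB24].

**Remark 2.** The proof of (2) works for any locally univalent map of a disk or half-plane. In that generality the constant $\frac32$ is optimal. Take $f(z)=z^c$ on the upper half-plane, with $1<c<2$. At $z=e^{i\theta}$, for small $\theta>0$,
$$|\phi|=\frac{c^2-1}{2},\qquad \rho_\Sigma^2-\rho^2\le\frac{c^2}{\sin^2c\theta}-\frac1{\sin^2\theta}\longrightarrow\frac{c^2-1}{3}\quad(\theta\to0).$$
The inequality holds because the image of $f$ contains the upper half-plane. We do not claim that the constant in (3) is optimal.

## 3. The univalence criterion

Let $g=e^{2u}|dz|^2$ be a smooth complete metric on $\Delta$, and let $f:\Delta\to\widehat{\mathbb C}$ be locally univalent. Put
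$$q=u_{zz}-u_z^2-\tfrac12Sf,\qquad m=u_{z\bar z}.$$
In the notation of [BB24], $\|Q(\Sigma_f,g)\|=e^{-2u}|q|$ and $-\frac14K(g)=e^{-2u}m$. So the following is exactly Theorem 2.5 of that paper.

**Theorem B** (Bridgeman–Bromberg).

1. *If $|q|\le m$, then $f$ is univalent and extends continuously to $\overline\Delta$.*
2. *If $|q|<m$, then $f$ extends to a homeomorphism of $\widehat{\mathbb C}$.*
3. *If $m>0$ and $|q|\le\kappa m$ for a constant $\kappa<1$, then $f$ extends to a quasiconformal homeomorphism whose Beltrami coefficient satisfies $\|\mu\|_\infty\le\kappa$.*

For the hyperbolic metric, these results are due to Nehari [N49], Gehring–Pommerenke [GP] and Ahlfors–Weill [AW]. Epstein [E] treated general metrics under extra hypotheses, and Anderson–Hinkkanen [AH] gave an analytic proof of his theorem. The proof in [BB24] foliates $\mathbb H^3$ by the normals to an Epstein surface. It then uses prime ends and Schoenflies's converse of the Jordan curve theorem.

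Our map $h$ below is the reflection of Ahlfors–Weill and Epstein. The use of a differential equation and convexity along geodesics follows Osgood–Stowe [OS] and Chuaqui–Osgood [CO]. The main simplification is Step 3: the reflection retracts the sphere onto the complement of $f(\Delta)$. This gives boundary continuity with no assumption on how geodesics approach the unit circle.

Besides Hopf–Rinow and basic plane topology, we use two textbook theorems. Both are also used in [BB24], in equivalent forms.

- **Continuity theorem** [M, Theorem 17.14]. A conformal isomorphism $\Delta\to U\subset\widehat{\mathbb C}$ extends continuously to $\overline\Delta$ if $\widehat{\mathbb C}\setminus U$ is locally connected.
- **Removability** [LV, Chapter I, §8]. A homeomorphism of the sphere that is $K$-quasiconformal off a circle is $K$-quasiconformal.

### Proof of Theorem B

Assume $|q|\le m$ throughout. Write $f=v_1/v_2$, where $v=(v_1,v_2)$ is a pair of independent holomorphic solutions of $y''+\frac12(Sf)y=0$. Scale $v$ so that the constant Wronskian $\det(v,v')$ is $1$. Define
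$$w=v'+u_zv,\qquad h=w_1/w_2:\Delta\to\widehat{\mathbb C}.$$
Then $\det(v,w)=1$, so $f(z)\ne h(z)$ for every $z$. Differentiation gives
$$w_z=qv+u_zw,\qquad w_{\bar z}=mv. \tag{7}$$

Let $z(s)$ be a unit-speed $g$-geodesic, so that $\ddot z=-2u_z\dot z^2$. Choose a continuous square root $\tau$ of $\dot z$ and put $A(s)=v(z(s))/\tau(s)$. Since $\dot\tau=-u_z\dot z\,\tau$, the definition of $w$ and (7) give
$$\dot A=\tau w,\qquad \ddot A=PA,\qquad\text{where }P=q\dot z^2+m|\dot z|^2 .$$
We have $\operatorname{Re}P\ge0$, with strict inequality if $|q|<m$.

For a nonzero linear functional $\ell$ on $\mathbb C^2$, put $a=\ell(A)$. Then $a$ and $\dot a$ have no common zero, and
$$\frac d{ds}\operatorname{Re}(\bar a\dot a)=|\dot a|^2+(\operatorname{Re}P)|a|^2 . \tag{8}$$

**Step 1: injectivity.** Suppose $z_0\ne z_1$ and some point $\zeta$ belongs to both $\{f(z_0),h(z_0)\}$ and $\{f(z_1),h(z_1)\}$. Join $z_0$ to $z_1$ by a geodesic. Choose $\ell$ whose kernel is the line in $\mathbb C^2$ representing $\zeta$.

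Then $\bar a\dot a$ vanishes at both ends. Integrating (8) shows that $a$ is a nonzero constant and $\operatorname{Re}P\equiv0$. So $\zeta$ is neither $f(z_0)$ nor $f(z_1)$, and this situation cannot occur at all if $|q|<m$. We conclude:

- $f$ is injective;
- $U=f(\Delta)$ and $V=h(\Delta)$ are disjoint;
- $h$ is injective if $|q|<m$.

**Step 2: $f$ and $h$ approach each other at the boundary.** Choose $\ell$ of norm one with $\ell(v(0))=0$. Along any minimizing geodesic from $0$, we have $a(0)=0$ and
$$|\dot a(0)|=c:=e^{-u(0)/2}|\ell(w(0))|>0.$$
The function $r=|a|$ is positive for $s>0$, since $f$ is injective. By (8),
$$r\ddot r+\dot r^2\ge|\dot a|^2\ge\dot r^2 .$$
Thus $r$ is convex, so $\dot r\ge c$ and $r\ge cs$. Hence $|v||w|=|A||\dot A|\ge r\dot r\ge c^2s$. In terms of the chordal distance $\sigma$ on the sphere,
$$\sigma(f(z),h(z))=\frac{|\det(v,w)|}{|v||w|}\le\frac1{c^2\,d_g(0,z)}. \tag{9}$$
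By completeness, the right side tends to $0$ as $|z|\to1$.

**Step 3: continuous extension.** Define $R=h\circ f^{-1}$ on $U$, and let $R$ be the identity on $\widehat{\mathbb C}\setminus U$. If points $\zeta_n\in U$ converge to $\zeta\in\partial U$, then $|f^{-1}(\zeta_n)|\to1$, so $R(\zeta_n)\to\zeta$ by (9). Thus $R$ is continuous.

By Step 1, $R$ retracts the sphere onto $\widehat{\mathbb C}\setminus U$. A retract of a locally connected space is locally connected. The continuity theorem now proves part 1.

By (9), $h$ also extends continuously to $\overline\Delta$, with the same boundary values as $f$. In particular, $\partial U=f(\partial\Delta)\subset\overline V$, and
$$F(z)=\begin{cases}f(z),&|z|\le1,\\ h(1/\bar z),&|z|\ge1\end{cases}$$
is a continuous map of the sphere.

**Step 4: homeomorphic extension.** Assume $|q|<m$. By (7),
$$dh=\frac{q\,dz+m\,d\bar z}{w_2^2}. \tag{10}$$
Near a zero of $w_2$, the same formula holds for $d(1/h)$ with denominator $-w_1^2$. Hence $h$ is an orientation-reversing local diffeomorphism. So $V$ is open, and the sets $U$, $\partial U$ and $V$ are pairwise disjoint. To show that $F$ is injective, it remains to show that $f$ is injective on $\partial\Delta$.

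Suppose $f(\alpha)=f(\beta)=\zeta$ for distinct $\alpha,\beta\in\partial\Delta$. The image $J$ of the chord $[\alpha,\beta]$ is a Jordan curve in $U\cup\{\zeta\}$. The connected set $V$ lies in one component of $\widehat{\mathbb C}\setminus J$. Let $W$ be the other component. It misses $\overline V$, and hence misses $\partial U$.

Since $\partial W=J$ meets the open set $U$, so does $W$. Therefore $W$ contains $f(D)$ for one of the two components $D$ of $\Delta\setminus[\alpha,\beta]$. The arc of $\partial\Delta$ bounding $D$ is then mapped into
$$\overline W\cap\partial U=J\cap\partial U=\{\zeta\}.$$
By Schwarz reflection and the identity theorem, $f$ is constant. This is a contradiction.

So $F$ is a continuous injection of the sphere into itself. By invariance of domain it is a homeomorphism, which proves part 2.

**Step 5: dilatation.** Under the hypothesis of part 3, the homeomorphism $F$ is conformal on $\Delta$. For $|z|>1$, formula (10) gives
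$$|\mu_F(z)|=\frac{|q|}{m}(1/\bar z)\le\kappa .$$
Removability of the unit circle proves part 3. $\square$
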